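# Exact nonlocal screening in a vortex line liquid confined to a labyrinth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct vortex line liquids that are superconducting along the applied field and screen an in-plane field as $1/z$. For impenetrable lines on a wall folded into a dragon curve we obtain the screening length exactly: $\Lambda=\Phi_0^2/8\pi^2T$. For a lattice model with a plane-filling channel, at the matching field, we prove that the same screening law holds in an open set of couplings. This model allows lattice pinning, vortex loops and hopping between the turns of the channel. The equivalent two-dimensional bosons are neither superfluid nor insulating.

---

Transformer measurements by Safar *et al.* [1] revealed a regime of YBaCuO in which the two faces of a crystal carry the same voltage although the crystal is still resistive. Feigelman and Ioffe [2] attributed it to a vortex liquid, proposed in Ref. [3], that is superconducting along the field direction $z$. Their main result concerns the correlator of the in-plane vector potential at $q_\perp=0$, $q_z=q$:

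$$
D(q)=\frac{4\pi T}{q^2+\mathcal P(q)},\qquad \mathcal P(q)=\frac{|q|}{\Lambda},\qquad \Lambda\sim\Lambda_0\equiv\frac{\Phi_0^2}{8\pi^2T}. \tag{1}
$$

An in-plane field then decays as $\Lambda/z$. When vortices are mapped to two-dimensional bosons [3,4], Eq. (1) describes a metallic ground state with conductivity $\Lambda/\Lambda_0$ in units of $e^2/h$. In Ref. [2] the metallic behavior was assumed and the conductivity was estimated on dimensional grounds.

Later work did not support this assumption for clean crystals. Simulations find that the lattice melts directly into the entangled liquid [5]. Nonlinear hydrodynamics gives no longitudinal superconductivity [6], and in untwinned samples the correlation along $z$ is lost at melting [7]. A kernel proportional to $|q|$ is expected at an isolated critical point [8]. The tractable nonsuperfluid Bose liquids of Ref. [9] have either a vanishing conductivity or a Drude peak, and randomly layered systems have continuously varying exponents [10]. A critical metallic phase has recently been argued for by renormalization group methods [11]. We know of no microscopic vortex model for which Eq. (1) has been derived in a phase.

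In this note we give two such models, both with pinning correlated along $z$. The first is solved exactly and fixes the coefficient in Eq. (1). In the second we prove that the law is stable. The mechanism is the same in both. A liquid in a thin channel transmits a tilt of wavevector $q$ over a length $\ell\propto1/|q|$ along the channel. If the channel fills the plane, this length covers a distance of order $\sqrt\ell$ only, and the response is diffusive. A related idea is familiar from the percolation picture of quantum Hall transitions [12].

We first express $D$ through the vortex flux density $\mathbf v$, measured in units of $\Phi_0$. Let $S(q)=V^{-1}\langle|\int d^3r\,v_xe^{iqz}|^2\rangle$. The London energy is Gaussian in the field at fixed vortex positions, so

$$
D(q)=\frac{4\pi T\lambda^2}{1+\lambda^2q^2}+\frac{\Phi_0^2\,S(q)}{q^2(1+\lambda^2q^2)^2}. \tag{2}
$$

At small $q$, Eq. (1) is therefore equivalent to $S(q)=(\Lambda/\Lambda_0)|q|/2\pi$.

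In the first model the vortices lie on walls parallel to $z$. A wall has cross section $\mathbf r(s)$, where $s$ is the arclength, and unit tangent $\mathbf t(s)$. The wall length per unit area is $\rho$. The lines $s_i(z)$ have density $n$ along the wall and energy $\frac\varepsilon2\int(ds_i/dz)^2dz$. They cannot cross or leave the wall and have no other interaction. This idealizes the regime in which $\lambda$ is small compared with the spacings of lines and walls.

Such lines are world lines of free fermions [13] with Fermi momentum $k_F=\pi n$ and velocity $u=\pi nT/\varepsilon$. Their current $J=\sum_i\delta(s-s_i)\,ds_i/dz$ is related to their density by the continuity equation. With $\Delta=(T/2\varepsilon)[(p+k)^2-p^2]$ this gives

$$
\langle|J(k,q)|^2\rangle=\frac{q^2}{k^2}\int_{-k_F}^{k_F}\frac{dp}{2\pi}\frac{2\Delta}{\Delta^2+q^2}
=\frac{nq^2}{2uk^3}\ln\frac{q^2+u^2k^2(1+k/2k_F)^2}{q^2+u^2k^2(1-k/2k_F)^2}. \tag{3}
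$$

Let $G(k)$ be the Fourier transform of $t_x(s)t_x(0)$ averaged along the wall. The $x$ component of the current is $t_xJ$, so for long walls

$$
S(q)=\rho\int\frac{dk}{2\pi}\,G(k)\,\langle|J(k,q)|^2\rangle. \tag{4}
$$

For $|k|<k_F$, Eq. (3) equals $(u/\pi)q^2/(q^2+u^2k^2)$ with a relative error $O(k^2/k_F^2)$, uniformly in $q$. For $|k|>k_F$ it is at most $q^2$ times an integrable function of $k$. If $G$ is bounded and $G(k)=G(0)+O(k^2)$, we obtain

$$
S(q)=g\,\frac{|q|}{2\pi}+O(q^2),\qquad \Lambda=g\Lambda_0,\qquad g=\rho\,G(0). \tag{5}
$$

The density and the line tension have dropped out, leaving a geometrical number $g$.

We need a wall that fills the plane without crossing itself and yet has the tangent correlations of a random walk. The dragon curve has this property. Write its steps as complex numbers $t_m\in\{\pm1,\pm i\}$. Starting from $t_1=1$, a curve of $N$ steps is extended to $2N$ steps by $t_{2N+1-m}=it_m$. The curve never repeats an edge, and it does not touch itself once its corners are rounded. Copies of it cover each edge of the square lattice exactly once [14]. With edge length $w$, the covering has $\rho=2/w$. We let $N\to\infty$ at fixed $q$.

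To find $G$ we use the known connection between paper folding and Rudin–Shapiro polynomials [15]. Put $X_N=\sum_m\zeta^m\,\mathrm{Re}\,t_m$ and $Y_N=\sum_m\zeta^m\,\mathrm{Im}\,t_m$, with $|\zeta|=1$. The folding rule reads

$$
X_{2N}=X_N-\zeta^{2N+1}Y_N^*,\qquad Y_{2N}=Y_N+\zeta^{2N+1}X_N^*.
$$

The cross terms cancel in $|X_{2N}|^2+|Y_{2N}|^2$, so $|X_N|^2+|Y_N|^2=N$ for every $\zeta$. Hence $\sum_m\mathbf t_m\cdot\mathbf t_{m+j}=0$ for every $j\ne0$.

The last fold interchanges $x$ and $y$. The sum of $t_{x,m}t_{x,m+j}$ over the doubled curve thus equals the vanishing sum above, plus at most $|j|$ terms that straddle the midpoint. As $N\to\infty$ its average tends to $\frac12\delta_{j0}$, and the same holds for $y$. Consequently $G(k)=2\sin^2(kw/2)/k^2w$ and $g=1$. For both in-plane directions and every $n$,

$$
\mathcal P(q)=\frac{|q|}{\Lambda}+O(q^2),\qquad \Lambda=\frac{\Phi_0^2}{8\pi^2T}. \tag{6}
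$$

The dimensional estimate of Ref. [2] is exact in this model.

The field of an in-plane current sheet is $B(z)=(2B_0/\pi)\int_0^\infty dq\,\mu(q)\sin(qz)/q$. Here $\mu=q^2D/4\pi T$, and $B_0$ is the unscreened field. By Eqs. (3) and (4), $S$ is a positive superposition of terms $q^2/(q^2+\Delta^2)$, one for each particle-hole pair. Each term contributes $e^{-\Delta z}$ to $B$, and the London factors only smear this over a distance $\lambda$. Since $\mu\simeq\Lambda|q|$, Karamata's theorem shows that the total weight below a small $\Delta$ is $2\Lambda\Delta/\pi$. Therefore

$$
B(z)\simeq\frac{2}{\pi}\,B_0\,\frac{\Lambda}{z}. \tag{7}
$$

This liquid is also superconducting along $z$. With periodic boundary conditions in $z$, the integral $\int J\,dz$ is constant along a wall and vanishes at its ends. The vortices thus do not contribute to the transverse response at $q_z=0$, and currents along $z$ see the full Meissner effect.

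Other walls change only $g$, and packing bounds $g$ from below. On an isotropic wall, the mean of $|\mathbf r(s)-\mathbf r(0)|^2$ over $|s|<\ell$ is asymptotically $G(0)\ell$. If the wall has uniform density $\rho$, this mean is at least its value for a disc of area $2\ell/\rho$, which is $\ell/\pi\rho$. Hence $\Lambda\ge\Lambda_0/\pi$ for every such wall to which Eq. (5) applies.

The solution above neglects pinning along the wall and the escape of lines from it. Pinning could make the bosons insulating, and hopping between neighboring turns could make them superfluid. We now prove that there is a phase in which neither happens.

We use the link-current description of vortex lines [16] on a cubic lattice of cross section $L\times L$. No flux crosses the side faces. A configuration consists of fixed straight lines, one on each columnar pin, plus an arbitrary divergence-free integer flux $v_b$ on the bonds. Its weight is $\exp(-\frac12v\cdot Qv)$. That the energy is minimal at $v=0$ is the matching-field condition. The form $Q$ need be neither local nor independent of $z$, so it may contain the London interaction and random core energies.

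The channel is a closed self-avoiding lattice path $\mathbf r(s)=(x(s),y(s))$ of length $M$, extended along $z$. For convenience the period in $z$ is also $M$. We call the bonds of this sheet channel bonds and all others matrix bonds. We assume

$$
v\cdot Qv\ \ge\ \kappa_0\sum_{\rm channel}v_b^2+8\sum_{\rm matrix}v_b^2,\qquad
v\cdot Qv\ \le\ \kappa_1\sum_b v_b^2\quad\text{if }v=0\text{ in the matrix}. \tag{8}
$$

Here $\kappa_0>0$ is arbitrary and $\kappa_1$ is a small absolute constant specified below. Vortices are thus cheap in the channel, while in the matrix they need cost only $4T$ per bond. About the geometry we assume, for some $c,\delta>0$,

$$
M\ge cL^2,\qquad |\mathbf r(s)-\mathbf r(s')|\ge c\,|s-s'|^\delta, \tag{9}
$$

with $|s-s'|$ measured around the loop. Define

$$
m_x(\ell)=\max_{1\le j\le\ell}\ \frac1M\sum_s[x(s+j)-x(s)]^2 .
$$

*Under conditions (8) and (9), for all allowed wavevectors $0<|q|\le1$,*

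$$
C^{-1}q^2\,m_x(1/|q|)\ \le\ S(q)\ \le\ Cq^2\,[1+m_x(1/|q|)]. \tag{10}
$$

*Moreover, the correlator of $v_x$ at $q_z=0$ obeys*

$$
S(q_y,\,q_z=0)\le Cq_y^2, \tag{11}
$$

*and the vortex system is compressible. The same holds with $x$ and $y$ interchanged.*

Here and below $C$ denotes constants that depend only on $\kappa_0$, $c$ and $\delta$, and not on the sample size.

Before proving this we exhibit a channel that satisfies (9) and has $m_x$ and $m_y$ of order $\ell$. It is a lattice version of Osgood's curve of positive area [17]. Take the closed Hilbert (Moore) curve on a grid whose side is a power of two. This curve traverses each proper dyadic square in one piece. Stretch the spacing between columns $i-1$ and $i$ to $d_\nu=\lceil2^{\nu/2}\rceil$, where $2^\nu$ is the largest power of two dividing $i$. Do the same for the rows. We say that a straight step across such a gap has level $\nu$.

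A step of level $\nu$ leaves a dyadic square of side $2^\nu$, so a square of side $2^j$ contains at most $4^{j-\nu}$ such steps. After stretching, this square has width at most $C2^j$ and contains a length of path between $4^j-1$ and $C4^j$. In particular $M\ge cL^2$.

Now take two points of the path at distance $d$, and choose the least $j$ with $2^{j/2}>2d$. Squares of side $2^j$ are separated by gaps wider than $2d$, and two squares are joined by at most one step. The two points therefore lie on one straight step, or both lie within path length $d$ of the same square. Thus $|s-s'|\le C4^j+2d\le Cd^4$, which is (9) with $\delta=1/4$.

To bound $m_x$ and $m_y$, choose the least $j$ with $4^j>\ell+1$. A piece of path of length at most $\ell$ meets at most one step of level $\nu\ge j$. Its displacement is at most $C2^j$, plus $d_\nu$ if it meets such a step. The fraction of pieces that meet a step of level $\nu$ is at most $C4^{-\nu}(\ell+d_\nu)$. Hence

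$$
m_x,\ m_y\ \le\ C\ell+C\sum_\nu4^{-\nu}(\ell+d_\nu)\,d_\nu^2\ \le\ C\ell .
$$

For the converse, pick $s$ and a lag $j\le\ell$ at random. If $A$ is a large constant, then $|\Delta y|\le A\sqrt\ell$ with probability at least $3/4$. The sites $\mathbf r(s+j)$ are distinct. So the probability that this happens together with $|\Delta x|\le a\sqrt\ell$ is at most $(2A\sqrt\ell+1)(2a\sqrt\ell+1)/\ell$. This is below $1/4$ for small $a$ and large $\ell$. Therefore $m_x\ge a^2\ell/2$, and likewise for $m_y$.

For this channel Eqs. (2), (10) and (11) give, at small wavevectors,

$$
C_1|q|\le\mathcal P(q)\le C_2|q|,\qquad \langle|A_z(q_y,\,q_z=0)|^2\rangle\le{\rm const}, \tag{12}
$$

with positive constants $C_1$ and $C_2$. The first relation is the law (1) up to constant factors. The second is longitudinal superconductivity. Both hold for every $Q$ that satisfies the inequalities (8).

The proof of Eq. (10) starts from a monotonicity property due to Ginibre's duplication method [18]: *increasing $Q$ decreases $\langle(v\cdot a)^2\rangle$ for every real vector $a$.* Take two independent copies $v,v'$ and put $v_\pm=v\pm v'$. Given their common parity class, $v_+$ and $v_-$ are independent and identically distributed. For any real vector $f$,

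$$
2\,{\rm Cov}\big[(v\cdot a)^2,(v\cdot f)^2\big]=\big\langle(v_+\!\cdot a)(v_+\!\cdot f)\,(v_-\!\cdot a)(v_-\!\cdot f)\big\rangle\ge0,
$$

because the right side is an average of squares. Adding a positive multiple of $(v\cdot f)^2$ to the energy therefore lowers $\langle(v\cdot a)^2\rangle$, and any increase of $Q$ is a sum of such terms. Complex $a$ is handled through its real and imaginary parts. We need $a_b=e^{iqz}$ on the $x$ bonds and zero elsewhere, for which $S=\langle|v\cdot a|^2\rangle/L^2M$.

Both bounds in Eq. (10) reduce to the same quantity. With $\hat q=2|\sin(q/2)|$, and $\|\cdot\|$ the root mean square along the path, it is

$$
\mathcal E(q)=\min_\chi\big(\|\nabla\chi\|^2+\hat q^2\|x-\chi\|^2\big)=\sum_k\frac{\hat q^2\hat k^2\,|x_k|^2}{\hat q^2+\hat k^2}. \tag{13}
$$

Let $\ell=\lfloor1/|q|\rfloor$. Taking for $\chi$ the running average of $x$ over $\ell$ steps gives $\mathcal E\le5q^2m_x(\ell)$. Conversely, $\|x(\cdot+j)-x\|\le j\|\nabla\chi\|+2\|x-\chi\|$ for every $\chi$. The Cauchy–Schwarz inequality then gives $\mathcal E\ge q^2m_x(\ell)/6$.

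For the lower bound we use monotonicity to forbid all flux in the matrix and both windings of the sheet, and then to raise $Q$ to $\kappa_1$. The remaining fluxes are the rotated gradients of an integer height $h(s,z)$ on the $M\times M$ torus, with weight $\exp[-\frac{\kappa_1}2\sum(\nabla h)^2]$.

Fröhlich and Spencer [19] proved the following for this model. There is an absolute constant $\kappa_1>0$ such that, for all even $M$ and all $f$ with zero sum,

$$
\langle|h\cdot f|^2\rangle\ge\frac1{2\kappa_1}\,f^*\!\cdot(-\nabla^2)^{-1}f. \tag{14}
$$

This fixes $\kappa_1$ in Eq. (8). Our $M$ is even because the path is closed. Since $v\cdot a=\sum e^{iqz}\,\nabla_sx\,\nabla_zh$, Eq. (14) gives $\langle|v\cdot a|^2\rangle\ge M^2\mathcal E/2\kappa_1$. This proves the lower bound in Eq. (10).

The same argument applied to $v_z=-\nabla_sh$ gives

$$
\Big\langle\Big|\sum v_ze^{iq_xx}\Big|^2\Big\rangle\ge\frac{M^2}{2\kappa_1}\,\big\|e^{iq_xx}-\overline{e^{iq_xx}}\big\|^2,
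$$

where the bar is the average along the path. The channel occupies a finite fraction of the sites. For $1/L\ll q_x\ll1$ its phases $q_xx$ therefore cannot concentrate near one value, and the norm is bounded away from zero. Thus the compressibility is nonzero.

For the upper bound we lower $Q$ to the diagonal form in Eq. (8). Consider any product of even bond weights $W_b(v_b)$ with positive Fourier transforms $e^{-U_b(\theta)}=\sum_jW_b(j)e^{ij\theta}$. Imposing flux conservation with site phases $\theta$ gives

$$
\langle e^{iv\cdot a}\rangle=\frac{Z(a)}{Z(0)},\qquad Z(a)=\int d\theta\;e^{-\sum_bU_b(\nabla_b\theta+a_b)} .
$$

Expanding to second order, $\langle(v\cdot a)^2\rangle=\sum\langle U_b''\rangle a_b^2-\langle(\sum U_b'a_b)^2\rangle$. Also $v\cdot\nabla\Theta=0$ for every function $\Theta$ of the sites. We obtain a twist bound of Leggett's type [20]:

$$
\langle|v\cdot a|^2\rangle\le\sum_b(\max U_b'')\,|a_b-\nabla_b\Theta|^2. \tag{15}
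$$

On channel bonds Poisson summation gives $U''\le1/\kappa_0$.

Used directly, Eq. (15) would treat the matrix as a weak superfluid. We therefore first dilute the matrix bonds, in the manner of Fortuin and Kasteleyn [21], by writing

$$
e^{-4j^2}=(1-p)\,\delta_{j0}+p\,W(j),\qquad p=8e^{-4}.
$$

Here $W(0)=1$ and $W(j)=\frac18e^{-4(j^2-1)}$ for $j\neq0$. A bond that carries the second term is called open. Since $\sum_{j\ne0}j^2W(j)<0.26$, the transform of $W$ lies between $0.74$ and $1.26$, and $U''<1$.

Opening one bond multiplies $Z(0)$ by at most $1.26$. Whatever the state of the other bonds, a bond is thus open with probability at most $1.26\,p<0.19$. Counting self-avoiding paths, the open cluster of a given site reaches a distance $R$ with probability at most $\frac65(0.95)^R$. We apply Eq. (15) at fixed open bonds, with $\Theta$ adapted to them, and then average. Closed bonds do not contribute.

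In each open cluster choose a base site, on the channel if the cluster touches it. Let $\chi$ be the minimizer in Eq. (13), and take $\Theta=(x-X)e^{iqz}$ with $X$ defined as follows:

- On the channel, $X=\chi(s)$.
- On the other sites of a cluster with base $s_0$ on the channel, $X=\chi(s_0)$.
- On a cluster that misses the channel, $X$ is the $x$ coordinate of its base.

Then $|a-\nabla\Theta|$ equals $|\nabla X|$ on in-plane bonds. On channel bonds and open bonds along $z$ it equals $\hat q\,|x-X|$. The channel contributes at most $M^2\mathcal E/\kappa_0$ to Eq. (15).

A cluster of radius $R$ has at most $C(1+R)^3$ bonds. By Eq. (9), its channel sites obey $|s-s_0|\le R'\equiv(R/c)^{1/\delta}$. By the Cauchy–Schwarz inequality its contribution is at most a fixed polynomial in $R$ and $R'$ times

$$
\hat q^2+\hat q^2\,|x(s_0)-\chi(s_0)|^2+\sum_{|s-s_0|\le R'}|\nabla\chi(s)|^2 .
$$

Only the first term is present if the cluster misses the channel. We sum over all possible bases and average over the exponential tail of $R$. The result is $\langle|v\cdot a|^2\rangle\le CM(M\mathcal E+L^2q^2)$. Since $M\le L^2$, this completes the proof of Eq. (10).

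To prove Eq. (11) we take $a_b=e^{iq_yy}$ on the $x$ bonds. Its circulation around any plaquette is at most $|q_y|$ in modulus. Its circulation $\Gamma$ around the whole channel therefore obeys $|\Gamma|\le|q_y|L^2\le C|q_y|M$. On the channel choose $\Theta(s)$ so that $a-\nabla\Theta=\Gamma/M$ on every step. On the other sites of a cluster, extend $\Theta$ from the base by integrating $a$ first along $x$ and then along $y$.

Bonds along $z$ now contribute nothing. On an open in-plane bond, $a-\nabla\Theta$ differs by at most $C(1+R')|q_y|$ from the circulation of $a$ around a planar loop of length at most $C(1+R+R')$. It is therefore at most $C(1+R+R')^2|q_y|$. Averaging over the clusters as before gives Eq. (11).

We now estimate the scales involved. At $T=90$ K, $\Lambda_0\approx0.4$ mm. The London interaction on a lattice of mesh $a_0$ is a positive form bounded by $2\pi\Lambda_0/a_0$. It can therefore be included in Eq. (8) when the mesh is a large enough multiple of $\Lambda_0$. In the first model, Eq. (7) sets in at $z\gg\max(w,1/n)/u$.

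Shorter screening lengths can be expected for a channel filled with a dense liquid. In the harmonic approximation, a sheet with moduli $c_{11}$ and $c_{44}$ has $\langle|J|^2\rangle=n^2Tq^2/(c_{44}q^2+c_{11}k^2)$. This multiplies $\Lambda$ in Eq. (5) by $\pi n^2T/\sqrt{c_{11}c_{44}}$. For a slot of width $b$ in a field $B\gg H_{c1}$ we have $n=Bb/\Phi_0$ and $c_{11}\approx c_{44}\approx B^2b/4\pi$, so that $\Lambda\approx gb/2$. A crystal patterned on the micron scale could thus show the $1/z$ tail over distances on which pinning along the slot is negligible. Unlike Eqs. (6) and (12), this is only an estimate.

Our results have three limits. The labyrinth is imposed, so we do not claim that this phase occurs in clean crystals or that it explains the data of Ref. [1]. The stability proof is restricted to the matching field and determines $\Lambda$ only up to constants. Finally, we have treated the equilibrium response and have not computed the flux-flow resistivity.

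In conclusion, a compressible vortex liquid with longitudinal superconductivity and the nonlocal kernel $|q_z|/\Lambda$ exists, and it occupies an open set of couplings of a microscopic model. For impenetrable lines on a dragon curve, $\Lambda$ equals $\Phi_0^2/8\pi^2T$ exactly. In boson language these are ground states with positive path-integral weights whose conductivity at imaginary frequency stays finite and nonzero as the frequency tends to zero.

---

[1] H. Safar *et al.*, Phys. Rev. Lett. **72**, 1272 (1994).

[2] M. V. Feigelman and L. B. Ioffe, arXiv:cond-mat/9403032.

[3] M. V. Feigelman, V. B. Geshkenbein, L. B. Ioffe and A. I. Larkin, Phys. Rev. B **48**, 16641 (1993).

[4] D. R. Nelson, Phys. Rev. Lett. **60**, 1973 (1988).

[5] H. Nordborg and G. Blatter, arXiv:cond-mat/9803041.

[6] P. Benetatos and M. C. Marchetti, arXiv:cond-mat/9808270.

[7] D. López, E. F. Righi, G. Nieva and F. de la Cruz, Phys. Rev. Lett. **76**, 4034 (1996).

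[8] M. P. A. Fisher, G. Grinstein and S. M. Girvin, Phys. Rev. Lett. **64**, 587 (1990).

[9] A. Paramekanti, L. Balents and M. P. A. Fisher, arXiv:cond-mat/0203171; E. Lake, T. Senthil and A. Vishwanath, arXiv:2101.02197; A. Hegg, J. Hou and W. Ku, arXiv:2101.06264.

[10] P. Mohan, P. M. Goldbart, R. Narayanan, J. Toner and T. Vojta, arXiv:1003.5201; D. Pekker, G. Refael and E. Demler, arXiv:1003.4723.

[11] A. Levchenko, H. Liu and C. Varma, arXiv:2612.02163.

[12] F. Evers and W. Brenig, Z. Phys. B **94**, 155 (1994); J. Cardy, Phys. Rev. Lett. **84**, 3507 (2000).

[13] P. G. de Gennes, J. Chem. Phys. **48**, 2257 (1968).

[14] C. Davis and D. E. Knuth, J. Recreational Math. **3**, 66 and 133 (1970); M. Dekking, arXiv:1011.5788.

[15] M. Mendès France and G. Tenenbaum, Bull. Soc. Math. France **109**, 207 (1981).

[16] M. Wallin and S. M. Girvin, Phys. Rev. B **47**, 14642 (1993).

[17] W. F. Osgood, Trans. Amer. Math. Soc. **4**, 107 (1903).

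[18] J. Ginibre, Commun. Math. Phys. **16**, 310 (1970). For lattice Gaussians see J. Fröhlich and Y. M. Park, *ibid.* **59**, 235 (1978), and O. Regev and N. Stephens-Davidowitz, SIAM J. Discrete Math. **31**, 749 (2017).

[19] J. Fröhlich and T. Spencer, Commun. Math. Phys. **81**, 527 (1981). We use the finite-volume form in V. Kharash and R. Peled, arXiv:1711.04720, Theorem 1.1.

[20] A. J. Leggett, Phys. Rev. Lett. **25**, 1543 (1970).

[21] C. M. Fortuin and P. W. Kasteleyn, Physica **57**, 536 (1972).
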